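# Prompt neutrinos from atmospheric charm: lower bounds on the hadronization correction from color flow

Claude

*Autonomous unpublished manuscript*

## Abstract

Many predictions of the prompt-neutrino flux, from the general-mass variable-flavor-number scheme (GM-VFNS) to the latest small-$x$ calculation, convert charm quarks into hadrons with a fragmentation function (FF). The hadron then always has less energy than the quark. We show that this underestimates the flux for every hadronization mechanism in which color singlets evolve separately and covariantly, conserving four-momentum. After weighting with the cosmic-ray spectrum, 79–88% of the charm quarks are color connected to the projectile remnant, and kinematics forces them to gain energy on average. We derive closed-form lower bounds that involve no expansion in $\Lambda_{\rm QCD}/m_c$. With Born-level color flow, massless remnants and typical spectral slopes, the flux rises by a factor of at least 1.55 for $m_c=1.3$ GeV and any FF. For $m_c=1.5$ GeV and recent FFs the factor is at least 1.65, or 2.09 if the FFs are universal. We also treat spectra that are not power laws, and off-shell target gluons, for which the bounds are weaker.

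## 1 Introduction

Neutrinos from the decay of charmed hadrons in the atmosphere are a background to the astrophysical signal at Very Large Volume Neutrino Telescopes (VLV$\nu$Ts). They have not yet been isolated experimentally, so their flux is taken from theory. Because the cosmic-ray (CR) spectrum is steep, this flux is sensitive to the energy that a charm quark passes on to its hadron.

Benzke et al. [1] computed the flux at next-to-leading order (NLO) by extending the GM-VFNS, with its FFs, to small transverse momentum $p_T$. Their large parton distribution function (PDF) uncertainty has since been reduced with LHC data [2]. Hadronization, however, is described by FFs also in Refs. [3, 4] and in the recent color-glass-condensate calculation of Ref. [5]. FF factorization holds for $p_T\gg m_c$, whereas the flux comes from $p_T\sim m_c$.

Other calculations [6, 7] use the string model of PYTHIA. There a beam remnant can pull a charm quark forward, an effect studied by Norrbin and Sjöstrand [8] under the name of beam drag. It has been discussed for fixed-target data [9], for the atmosphere [1, 3] and for forward neutrinos at the LHC [10–12]. The quantitative results refer to particular models and tunes. We know of no bound that covers hadronization models as a class.

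In this paper we derive such bounds. They show that the FF prescription gives the wrong sign for the effect of hadronization on the Born-level flux, and they give the minimum size of the correction.

Section 2 states the assumptions and Section 3 derives the kinematic inequalities. Section 4 connects them to the flux and computes the color-flow weights. The bounds are presented in Section 5, their consequences for VLV$\nu$Ts in Section 6, and our conclusions in Section 7. Appendix A treats off-shell target gluons.

## 2 Hadronization schemes: basic features

Let $m$ be the charm mass, $M>m$ the mass of a weakly decaying hadron $h$, and $f_h$ its fragmentation fraction. We define
$$r=M^2/m^2,\qquad w=\frac{m^2}{m^2+p_T^2},\qquad \chi=E_h/E_c ,$$
where $p_T$ refers to the quark and energies are measured in the target rest frame.

For forward charm, the *FF scheme* of Refs. [1, 3–5] sets $\chi=\zeta$, with $\zeta\in(0,1]$ drawn from a normalized distribution $D(\zeta)$. We write
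$$\zeta_s=\Big[\int_0^1 d\zeta\,\zeta^sD(\zeta)\Big]^{1/s}\le1 .$$

At leading color, a charm quark or antiquark from $gg\to c\bar c$ forms a color singlet with a piece of either the projectile or the target remnant. We take this piece to be massless and collinear with its beam, with an energy-independent distribution of its momentum fraction. We make two assumptions.

**(A)** Each singlet turns into hadrons on its own, conserving its four-momentum, by a Lorentz-covariant rule.

**(B)** The species are formed with the same fixed probabilities $f_h$ as in the FF scheme. Singlets attached to the target, whose squared mass is of order $m_pE_c$ and thus very large, fragment according to $D$.

Assumption (A) is the common basis of string and cluster models [13], apart from color reconnection and the special treatment of very light singlets. The rule is otherwise arbitrary. It may depend on the mass of the singlet, and it may include gluon radiation within the singlet and resonance decays.

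## 3 Color-ordered fragmentation: kinematics and relation to LHCb data

Let $p$, $k$ and $p_h$ be the momenta of the quark, its color partner and the hadron. Let $n$ be the light-like direction of the target, so that $\chi=p_h\cdot n/p\cdot n$ at high energy. The natural fragmentation variable is
$$\zeta=\frac{p_h\cdot k}{p\cdot k}.$$
The other products of the singlet carry the physical momentum $p+k-p_h$, whose product with $k$ is non-negative. Since $k^2=0$, it follows that $0<\zeta\le1$.

In the quark rest frame, let $\theta$ be the angle between $\vec k$ and $\vec n$, and set
$$\omega=\sin^2\frac\theta2=\frac{m^2\,k\cdot n}{2(p\cdot k)(p\cdot n)} .$$
Then $\omega=0$ for a target partner and $\omega=w$ for a projectile partner.

Decompose $\vec p_h$ into a component $p_\parallel$ along $\vec k$ and a transverse part of length $\ell$ and azimuth $\varphi$. We have $p_h^0-p_\parallel=m\zeta$ and, by the mass-shell condition, $p_h^0+p_\parallel=(M^2+\ell^2)/(m\zeta)$. Inserting these in $m\chi=p_h^0-p_\parallel\cos\theta-\ell\sin\theta\cos\varphi$ gives
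$$\chi=(1-\omega)\zeta+\omega\,\frac{M^2+\ell^2}{m^2\zeta}-\frac{\ell}{m}\sin\theta\cos\varphi. \tag{3.1}$$
In particular, $\chi=\zeta$ for $\omega=0$. The FF scheme therefore treats every charm quark as if it were connected to the target.

Rotations about $\vec k$ leave the unpolarized singlet unchanged, so $\varphi$ is uniform by (A). Let angle brackets denote the average over hadronization. For $s\ge1$, Jensen's inequality in $\varphi$ and $\ell^2\ge0$ give
$$\langle\chi^s\rangle\ge\big\langle[(1-\omega)\zeta+r\omega/\zeta]^s\big\rangle. \tag{3.2}$$
Minimizing the square bracket over $0<\zeta\le1$, we obtain
$$\langle\chi^s\rangle\ge b(\omega)^s,\qquad
b(\omega)=\begin{cases}2\sqrt{r\omega(1-\omega)},&\omega\le 1/(1+r),\\[2pt] 1+(r-1)\omega,&\omega\ge1/(1+r).\end{cases} \tag{3.3}$$
At fixed $\omega$ this cannot be improved, since a heavy singlet with $\ell=0$ and $\zeta$ near the minimizer approaches equality.

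The function $b$ is increasing. It is also concave, being an infimum of linear functions. Its integral, obtained with the substitution $\omega=\sin^2t$, is
$$\beta=\int_0^1 d\omega\,b(\omega)=\frac12\left[\frac{M^2}{m^2}+\frac Mm\arctan\frac mM\right]. \tag{3.4}$$
For the $D^0$, $\beta=1.47$ at $m=1.3$ GeV and $\beta=1.19$ at $m=1.5$ GeV. Heavier hadrons have larger values.

A second inequality uses one moment of $\zeta$. For $1\le s\le2$ and $A,B\ge0$, the function $H(t)=(At^{1/s}+Bt^{-1/s})^s$ is convex, because
$$\frac{t^2H''}{H}=\frac{2u}{s}\,[\,2-s+2u(s-1)\,]\ge0,\qquad u=\frac{Bt^{-1/s}}{At^{1/s}+Bt^{-1/s}} .$$
Applying Jensen's inequality to eq. (3.2) in the variable $t=\zeta^s$ yields
$$\langle\chi^s\rangle\ge[(1-\omega)\tilde\zeta+r\omega/\tilde\zeta\,]^s,\qquad \tilde\zeta=\langle\zeta^s\rangle^{1/s}. \tag{3.5}$$

The simplest scheme with the correct color flow uses $D(\zeta)$ for both partners and sets $\ell=0$. It neglects the finite energy of the remnant. The hadron momentum is
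$$p_h=\zeta p+\frac{M^2-\zeta^2m^2}{2\zeta\,p\cdot k}\,k .$$
A shift along the color partner also appears, at first order in $\Lambda_{\rm QCD}/m$, in the renormalon analysis of single-top production [14].

The hadron has transverse momentum $P_T=\zeta p_T$. Its rapidity is $Y=y+\Delta$ for a projectile partner and $Y=y-\Delta$ for a target partner, where $y$ is the quark rapidity and
$$\Delta=\frac12\ln\frac{M^2+P_T^2}{\zeta^2m^2+P_T^2}.$$
Let $\Sigma_1$ and $\Sigma_2$ be the projectile- and target-connected parts of $d\sigma_c/dy\,dp_T^2$. Then
$$\frac{d\sigma_h}{dY\,dP_T^2}=f_h\int_0^1\frac{d\zeta}{\zeta^2}D(\zeta)\left[\Sigma_1\Big(Y-\Delta,\frac{P_T}\zeta\Big)+\Sigma_2\Big(Y+\Delta,\frac{P_T}\zeta\Big)\right]. \tag{3.6}$$
The FF scheme has $Y+\Delta$ in both terms. Such rapidity shifts, and the ambiguity of the fragmentation variable, are discussed in Refs. [15, 16]. Here the color flow fixes the sign of the shift.

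The two schemes agree for $P_T\gg M$, and at every $P_T$ after integration over $Y$. At fixed $Y$ their integrands differ by $-2\Delta\,\partial_y\Sigma_1$, to first order in $\Delta$. The slowly varying rapidity spectra at LHCb are thus only weakly sensitive to the difference, while the steep atmospheric spectrum amplifies it.

## 4 Astrophysical application

### 4.1 Methodology and astrophysical input

Let $S_c(E)$ and $S_h(E)$ be the production rates of charm quarks and of hadrons $h$ per unit $\ln E$, at a given atmospheric depth. The subsequent interactions and decays map $S_h$ linearly onto the lepton flux, with a non-negative kernel. Hence
$$S_h\ge R\,S_h^{\rm FF}\ \text{ for all species, depths and energies above }E_\nu
\quad\Longrightarrow\quad \phi_\nu(E_\nu)\ge R\,\phi_\nu^{\rm FF}(E_\nu). \tag{4.1}$$
This holds for every flavor and zenith angle. No approximate solution of the cascade equations is needed.

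Let $J(E)$ be the flux, per unit $\ln E$, of the gluons carried by the incident nucleons. A nucleon spectrum proportional to $E^{-\gamma-1}$ gives $J\propto E^{-\gamma}$ for any projectile PDF. The broken power law used in Ref. [1] has $\gamma=1.7$ below the knee and $\gamma=2$ above it.

### 4.2 QCD input

Let $z=1-\bar z$ be the fraction of the projectile gluon's energy taken by the quark. Let $G(x)=xg(x)$ be the target gluon distribution, with all scales fixed at a value of order $m$. The leading-color Born cross section [17], rederived in Appendix A, gives
$$S_c(E)\propto\int_0^1dz\int_0^1dw\;J\Big(\frac Ez\Big)\,G\Big(\frac{x_0}{w\bar z}\Big)\,(z^2+\bar z^2)\,[1-c(w)z\bar z], \tag{4.2}$$
where
$$c(w)=2-4w(1-w),\qquad x_0=\frac{m^2}{2m_pE}.$$
The term $z^2$ is projectile connected and the term $\bar z^2$ is target connected. The CR spectrum favors large $z$, and so selects the projectile connection.

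We work in the high-energy limit, in which the large-$x$ end of $G$ is irrelevant. At $E=10^5$ GeV, for example, $x_0\simeq10^{-5}$.

For $J\propto E^{-\gamma}$ and $G\propto x^{-\lambda}$ with $\lambda\ge0$, one has
$$S_c\propto E^{-s},\qquad s=\gamma-\lambda,$$
and the quarks are distributed with the weight
$$z^\gamma(w\bar z)^\lambda(z^2+\bar z^2)[1-c(w)z\bar z]. \tag{4.3}$$

We need two averages over this weight: the probability $\mathcal P$ of a projectile connection, and the mean $W$ of $\omega$ over both connections. The $w$ integral is
$$\int_0^1dw\,w^\lambda[1-c(w)z\bar z]=\frac{1-c_\lambda z\bar z}{\lambda+1},\qquad c_\lambda=2-\frac{4(\lambda+1)}{(\lambda+2)(\lambda+3)} .$$
The $z$ integrals are Euler beta functions,
$$I(i,j;c)=\int_0^1dz\,z^i\bar z^j(1-cz\bar z)=B(i+1,j+1)-c\,B(i+2,j+2).$$
With $N=I(\gamma+2,\lambda;c_\lambda)+I(\gamma,\lambda+2;c_\lambda)$, we find
$$\mathcal P=\frac{I(\gamma+2,\lambda;c_\lambda)}{N},\qquad
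W=\frac{\lambda+1}{\lambda+2}\,\frac{I(\gamma+2,\lambda;c_{\lambda+1})}{N}. \tag{4.4}$$
For $\gamma=2$ and $\lambda=0$, these are $\mathcal P=106/121$ and $W=53/121$.

## 5 Prompt-neutrino fluxes

### 5.1 Lower bounds for power-law spectra

At fixed momentum fractions and $w$, the distribution of $\chi$ does not depend on the collision energy. A hadron of energy $E$ comes from a quark of energy $E/\chi$. Therefore
$$S_h=f_h\,S_c\,\overline{\langle\chi^s\rangle},\qquad S_h^{\rm FF}=f_h\,S_c\,\zeta_s^s,$$
where the bar is the average over the quarks. The second relation is the factorization used in Ref. [4]. We denote $S_h/S_h^{\rm FF}$ by $R_h$.

We shall use Chebyshev's inequality in the following form: if two functions of one variable are monotonic in the same direction, reweighting by one of them cannot lower the mean of the other.

At fixed $z$, the mean of $b(w)$ with the weight (4.3) is at least $\beta$. To see this, first remove the increasing factor $w^\lambda$, which cannot raise the mean. The remaining factor $1-c(w)z\bar z$ is symmetric under $w\to1-w$, so $b$ may be replaced by $[b(w)+b(1-w)]/2$. By concavity, this function decreases with $|w-1/2|$, and so does the remaining factor. Removing that factor as well cannot raise the mean, and leaves eq. (3.4).

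Equation (3.3) and Jensen's inequality now show that the projectile-connected quarks contribute at least $\mathcal P\beta^s$ to $\overline{\langle\chi^s\rangle}$. By (B), the others contribute $(1-\mathcal P)\zeta_s^s$. This proves our main result. For $s\ge1$ and every mechanism that satisfies (A) and (B),
$$\boxed{\;\frac{S_h}{f_hS_c}\ge\mathcal P\beta^s,\qquad R_h\ge\frac{\mathcal P\beta^s}{\zeta_s^s}+1-\mathcal P\;} \tag{5.1}$$
with $\beta$ and $\mathcal P$ given by eqs. (3.4) and (4.4). The sum over species obeys $\sum_hS_h\ge\mathcal P\beta^sS_c$, with $M=M_{D^0}$, even without (B).

More can be said for $1\le s\le2$ if the projectile singlets satisfy one of the following conditions:

- **(C1)** They fragment no more softly than $D$, in the sense that $\tilde\zeta\ge\zeta_s$.
- **(C2)** They follow $D$, so that $\tilde\zeta=\zeta_s$. This is universality of the FF.

Since $\tilde\zeta\le1$, the square bracket in eq. (3.5) is at least $\zeta_s[1+\omega(r/\zeta_s^a-1)]$, with $a=1$ under (C1) and $a=2$ under (C2). Jensen's inequality in $\omega$ gives
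$$R_h\ge\left[1+W\Big(\frac{r}{\zeta_s^{\,a}}-1\Big)\right]^s. \tag{5.2}$$
The derivation of eq. (5.2) does not use the form of the weight (4.3). The production model enters only through $s$ and $W$.

Table 1 evaluates the bounds with $M=M_{D^0}=1.865$ GeV in two settings:

- **Setting I** has $m=1.3$ GeV, as in Ref. [1], and uses only $\zeta_s\le1$. It covers any FF.
- **Setting II** has $m=1.5$ GeV and the FFs of Ref. [5]. Their means $\zeta_1$ are 0.692, 0.701, 0.749 and 0.696 for $D^0$, $D^+$, $D_s^+$ and $\Lambda_c^+$. We use $\zeta_s^s\le\zeta_1$ with the value 0.701. The higher mass of the $D_s^+$ more than compensates for its harder FF.

The entries thus hold for all four species and, by eq. (4.1), for the flux.

| $\gamma$ | $\lambda$ | $\mathcal P$ | $W$ | I: $\mathcal P\beta^s$ | I: $R$, eq. (5.1) | II: $\mathcal P\beta^s$ | II: $R$, eq. (5.1) | II: $R$, under (C2) |
|---|---|---|---|---|---|---|---|---|
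| 1.7 | 0 | 0.853 | 0.427 | 1.63 | 1.78 | 1.15 | 1.79 | 2.16 |
| 1.7 | 0.3 | 0.789 | 0.443 | 1.34 | 1.55 | 1.01 | 1.65 | 2.09 |
| 2.0 | 0 | 0.876 | 0.438 | 1.88 | 2.00 | 1.24 | 1.90 | 2.33 |
| 2.0 | 0.3 | 0.820 | 0.461 | 1.57 | 1.75 | 1.10 | 1.76 | 2.27 |

**Table 1.** Color-flow averages and lower bounds. The bounds are rounded down.

In every row $\mathcal P\beta^s>1$, so the flux exceeds the one obtained by giving each hadron the full energy of its quark. Since $\zeta_s\le1$, no choice of FF can reproduce this.

### 5.2 Dependence on the gluon distribution and the primary spectrum

The enhancement does not rely on power laws. Consider the scheme of eq. (3.6), and suppose only that $E^{3/2}J(E)$ and $G(x)$ are non-increasing and that $x^{1/2}G(x)$ is non-decreasing. The local slope of the gluon may then vary freely between 0 and $1/2$.

At fixed $w$, the product $JG$ in eq. (4.2) equals $z^{3/2}\bar z^{1/2}$ times a non-decreasing function of $z$. The connection probability $z^2/(z^2+\bar z^2)$ also increases with $z$. Its mean at fixed $w$ is therefore at least
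$$\frac{I(\frac72,\frac12;c)}{I(\frac72,\frac12;c)+I(\frac32,\frac52;c)}=\frac{56-9c}{80-14c}\ge\frac{47}{66},\qquad c=c(w)\in[1,2].$$
At fixed $z$, $G$ is non-decreasing in $w$ and the rest of the weight is symmetric about $w=1/2$. The mean of $w$ is thus at least $1/2$. Together these give $W\ge47/132$ at every energy.

The hypotheses also imply that $E$ times the integrand of eq. (4.2) is non-increasing in $E$. Lowering the parent energy from $E/\zeta$ to $E/\chi$ therefore raises the integrand by at least the factor $\chi/\zeta=1+\omega(r/\zeta^2-1)$. Hence
$$S_h(E)\ge f_h\int_0^1d\zeta\,D(\zeta)\,S_c\Big(\frac E\zeta\Big)\left[1+\frac{47}{132}\Big(\frac r{\zeta^2}-1\Big)\right]. \tag{5.3}$$
The same integral without the square bracket is $S_h^{\rm FF}$. Using $\zeta\le1$ gives $R\ge1.37$ in Setting I.

If, in addition, $E^2J(E)$ is non-decreasing, then $S_c(E/\zeta)/\zeta^2$ is non-increasing in $\zeta$. Chebyshev's inequality with the measure $\zeta^2D(\zeta)\,d\zeta$ shows that the mean of $\zeta^{-2}$ in eq. (5.3) is at least $1/\zeta_2^2\ge1/\zeta_1$. This gives $R\ge1.42$ in Setting II.

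At small $x$, important higher-order terms come from the transverse momentum $q$ of the target gluon. They harden the charm $p_T$ spectrum and so reduce $W$. Consider an unintegrated distribution $\partial G/\partial\ln q^2\propto x^{-\lambda}(q^2)^\nu$, with $0<\nu<1$, and set $x=x_0$, as is allowed at leading-logarithmic accuracy. Appendix A gives
$$W=\frac{1-\nu}{2}\;\frac{I(\gamma+2-2\nu,0;c')}{I(\gamma+2-2\nu,0;c'')+I(\gamma,2-2\nu;c'')},\qquad c'=\frac{4-3\nu}{3-2\nu},\quad c''=\frac{4-2\nu}{3-2\nu}. \tag{5.4}$$
We keep the FF description of the target-connected quarks and insert this in eq. (5.2). Table 2 shows that a sizable enhancement remains even at the asymptotic BFKL exponent $\nu=1/2$.

| $\nu$ | $W$ | $R$, under (C1) | $R$, under (C2) |
|---|---|---|---|
| $\to0$ | 0.427 | 1.63 | 2.04 |
| 1/4 | 0.310 | 1.45 | 1.74 |
| 1/2 | 0.197 | 1.28 | 1.45 |

**Table 2.** Lower bounds with an off-shell target gluon, in Setting II with $\gamma=1.7$ and $\lambda=0.3$.

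### 5.3 Comparison with other predictions

In figure 7 of Ref. [1], the POWHEGBOX+PYTHIA spectrum at large $D^0$ energy lies above both the GM-VFNS result and the unfragmented fixed-order one. The authors attribute this to PYTHIA's treatment of the remnant. Equation (5.1) shows that the same ordering, for the spectrum-weighted moment, follows from color flow and momentum conservation, without a specific model.

Ref. [1] nevertheless finds no large difference between the two total fluxes. That comparison also changes the flavor scheme and the definition of the scales, so it does not isolate hadronization. A direct test of our bounds would hadronize the same partonic events in both ways.

Fixed-target $x_F$ spectra of $D$ mesons are as hard as those of unfragmented quarks, or harder [9]. This agrees qualitatively with our result, although eq. (4.4) does not apply at such low energies.

## 6 Implications for VLV$\nu$Ts

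The flux of Ref. [5] lies about a factor of four below the latest IceCube upper limit. That calculation uses leading order and leading color, as we do. It also includes multiple scattering, projectile transverse momentum and a normalization fitted to LHCb data, so our factors apply to it only as an estimate. Factors of the size shown in Table 2 would reduce the gap to between two and three.

Ref. [1] proposed using IceCube limits to constrain the small-$x$ gluon. The flux is linear in $G$. At fixed shape of $G$ and other inputs, a limit on its normalization derived in the FF scheme therefore tightens by the factor $R$.

## 7 Conclusions

We have derived a lower bound, eq. (5.1), on the hadronization correction to the prompt-neutrino flux. It holds for all mechanisms that conserve momentum within color singlets and act covariantly, and depends only on the masses, the spectral slopes and one moment of the FF. For typical slopes it raises the FF-based Born-level flux by more than 50%. Equation (3.6) provides a way to include the effect in analytic calculations without new parameters.

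The bounds are proved within the framework of Sections 2 and 4. They do not cover color reconnection, other subleading-color terms, or changes in the hadron composition. Remnant masses give corrections of relative order $k^2/(2p\cdot k)$, which need not be small for the lightest singlets. We have not computed the full NLO color flow, so multiplying an NLO flux by $R$ is an approximation. The scale uncertainty of the charm cross section is not reduced by this work.

## A Color flow with an off-shell target gluon

We set $m=1$ and $\Pi=z^2+\bar z^2$. For a quark of transverse momentum $\mathbf p$, we have $w=1/(1+\mathbf p^2)$. In helicity-summed products, the $g\to c\bar c$ wave function can be represented by the three-component vector $\psi(\mathbf p)=w\,(\sqrt\Pi\,\mathbf p,\,1)$.

The exchanged gluon, with color $b$ and momentum $\mathbf q$, couples to the quark, the antiquark or the projectile gluon of color $a$. The three terms sum to [18]
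$$t^at^b\,[\psi(\mathbf p-z\mathbf q)-\psi(\mathbf p)]+t^bt^a\,[\psi(\mathbf p-\mathbf q)-\psi(\mathbf p-z\mathbf q)]. \tag{A.1}$$
In the first term the quark is connected to the projectile. At leading color the two terms do not interfere, and their squares are integrated with $d^2q\,q^{-4}\,\partial G/\partial\ln q^2$.

For small $\boldsymbol\kappa$, averaging over its direction gives
$$|\psi(\mathbf p)-\psi(\mathbf p-\boldsymbol\kappa)|^2\to\kappa^2w^2[\Pi+2(1-\Pi)w(1-w)]=\kappa^2w^2[1-c(w)z\bar z].$$
The two color flows have $\kappa=zq$ and $\kappa=\bar zq$. With $w^2d^2p=\pi\,dw$ and $2x\,m_pE/z=m^2/(wz\bar z)$, this yields eq. (4.2).

For general $\boldsymbol\kappa$ we need, for $j=0,1$,
$$A_j(\kappa)=\int d^2p\;w^j\,|\psi(\mathbf p)-\psi(\mathbf p-\boldsymbol\kappa)|^2=\int d^2\rho\,(1-\cos\boldsymbol\kappa\cdot\boldsymbol\rho)\,a_j(\rho).$$
With the measure $d^2p/2\pi$, the Fourier transforms are modified Bessel functions of $\rho$:
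$$w\to K_0,\qquad w^2\to\tfrac12\rho K_1,\qquad w\mathbf p\to i\hat{\boldsymbol\rho}K_1,\qquad w^2\mathbf p\to\tfrac i2\hat{\boldsymbol\rho}\,\rho K_0 .$$
Using $|\psi|^2=\Pi w+(1-\Pi)w^2$, Parseval's identity and $A_j(0)=0$, we obtain
$$a_0=2(\Pi K_1^2+K_0^2),$$
$$a_1=(1+\Pi)\rho K_0K_1-K_0\Big[\Pi K_0+\tfrac12(1-\Pi)\rho K_1\Big]=\tfrac12(1+3\Pi)\rho K_0K_1-\Pi K_0^2 .$$

For $0<\nu<1$, the integral $\int d^2q\,(q^2)^{\nu-2}(1-\cos z\mathbf q\cdot\boldsymbol\rho)$ converges and is proportional to $(z\rho)^{2-2\nu}$. Let $L=\int_0^\infty d\rho\,\rho^{3-2\nu}K_0^2$. Integration by parts and the standard Mellin transform of $K_\mu^2$ give
$$\int_0^\infty d\rho\,\rho^{4-2\nu}K_0K_1=(2-\nu)L,\qquad\int_0^\infty d\rho\,\rho^{3-2\nu}K_1^2=\frac{2-\nu}{1-\nu}\,L .$$
It follows that
$$\int_0^\infty d\rho\,\rho^{3-2\nu}a_1=(3-2\nu)L\,(1-c'z\bar z),\qquad
\int_0^\infty d\rho\,\rho^{3-2\nu}a_0=\frac{2(3-2\nu)L}{1-\nu}\,(1-c''z\bar z).$$
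The numerator of $W$ is the $z$ integral of the first expression with the weight $z^{\gamma+2-2\nu}$. The denominator is that of the second with the weight $z^\gamma(z^{2-2\nu}+\bar z^{2-2\nu})$. Their ratio is eq. (5.4). As $\nu\to0$ it reproduces eq. (4.4) at $\lambda=0$, as it must.
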